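\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\per}{\operatorname{per}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Converse Cheeger estimates]{Converse Cheeger estimates for Dirichlet-to-Neumann operators on graphs and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cheeger and Jammes estimates depend on a choice which the spectrum does not see: an intrinsic metric on a graph, or a conformal factor on a surface. We prove that for a suitable choice they can be reversed, for every Steklov or Laplace eigenvalue and with no assumption on curvature, degrees or weights. The loss is a universal constant for planar graphs and planar domains, $O(\log r)$ for graphs with no $K_r$ minor, and $O(\log(\gamma+2))$ for surfaces of genus $\gamma$. It does not depend on the index of the eigenvalue, and both logarithms are optimal. On an arbitrary graph, the best Jammes-type bound is comparable to the first eigenvalue for $\ell^1$-valued maps.
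\end{abstract}

\maketitle

\section{Introduction}

On a compact connected Riemannian manifold $(M,g)$ with boundary, the Dirichlet-to-Neumann (DtN) operator sends a function on $\partial M$ to the normal derivative of its harmonic extension. Its eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ are the Steklov eigenvalues. Extending Cheeger's estimate \cite{Che70}, Jammes \cite{Jam15} proved that
\begin{equation}\label{jammes}
\sigma_1\ge \tfrac14\, h(g)\,h_J(g).
\end{equation}
Here
\[
h(g)=\inf_A\frac{|\partial A\cap \operatorname{int}M|}{|A|},\qquad
h_J(g)=\inf_A\frac{|\partial A\cap \operatorname{int}M|}{|A\cap\partial M|},
\]
and $A$ runs over the domains of at most half the volume of $M$. Hua, Huang and Wang \cite{HHW17} proved the corresponding estimate on graphs, and Hassannezhad and Miclo \cite{HM20} treated the higher eigenvalues.

These estimates can be arbitrarily far from the truth. For instance, attaching a long path to an interior vertex of a graph does not change the DtN operator, but it makes the Cheeger constant tend to zero. For the Laplacian, Buser \cite{Bus82} reversed Cheeger's estimate under a lower bound on the Ricci curvature. The problem of finding an isoperimetric constant with a Buser-type estimate for $\sigma_1$ is raised in \cite[Section 4]{CGGS24}. Two-sided estimates by Maz'ya's isocapacitary constants are given in \cite{HMW24,HS25}. In those constants the perimeter is replaced by a capacity, which is itself a minimum of the Dirichlet energy. We ask whether perimeters and volumes suffice.

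The Steklov spectrum depends only on the energy and on the boundary measure, whereas the isoperimetric constants depend on more. On a surface one may change the conformal factor in the interior, and every choice gives a bound \eqref{jammes} for the same $\sigma_1$. Colbois and El Soufi \cite{CE19} optimized Cheeger's estimate for the Laplacian in this way, and noted that the result survives Buser's example with small Cheeger constant. On a graph the same freedom is the choice of an intrinsic metric, see Bauer, Keller and Wojciechowski \cite{BKW15} and, for the DtN operator, Nicolussi and Pu\dj a \cite{NP26}. In this paper we determine how good the best choice is.

We start with graphs. A \emph{network} $G=(V,E,\mu,m)$ is a finite connected simple graph with edge weights $\mu_{xy}>0$ and a measure $m\ge0$ on $V$ which charges at least two vertices. For $0\le k<\#\operatorname{supp}m$ put
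\[
\En(f)=\sum_{\{x,y\}\in E}\mu_{xy}(f(x)-f(y))^2,\qquad
\lambda_k=\min_{\substack{W\subset\R^V\\ \dim W=k+1}}\ \max_{0\ne f\in W}\frac{\En(f)}{\int f^2dm}.
\]
Quotients with zero denominator in such definitions are read as $+\infty$. The numbers $\lambda_k$ are the eigenvalues of the DtN operator with boundary $\operatorname{supp}m$. The operator of \cite{HHW17} is obtained when $m$ is the weighted degree on the vertex boundary $\delta\Omega$ and zero on the interior $\Omega$. If $m>0$ everywhere, the $\lambda_k$ are Laplace eigenvalues.

\begin{defi}
A \emph{gauge} on $G$ is a pair $(\rho,\nu)$ of a metric $\rho$ and a strictly positive measure $\nu$ on $V$ such that $\rho$ is intrinsic for $\nu$, that is,
\[
\sum_{y\sim x}\mu_{xy}\rho_{xy}^2\le\nu(x),\qquad x\in V.
\]
The perimeter of $A\subset V$ is $\per_\rho(A)=\sum_{x\in A,\,y\notin A,\,y\sim x}\mu_{xy}\rho_{xy}$. We set
\[
h(\rho,\nu)=\min_{\nu(A)\le\nu(V)/2}\frac{\per_\rho(A)}{\nu(A)},\qquad
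h_J(\rho,\nu)=\min_{\nu(A)\le\nu(V)/2}\frac{\per_\rho(A)}{m(A)},
\]
\[
h_k(\rho,\nu)=\min_{A_0,\dots,A_k\text{ disjoint}}\ \max_i\frac{\per_\rho(A_i)}{\nu(A_i)},\qquad
J(G)=\sup_{(\rho,\nu)}h(\rho,\nu)\,h_J(\rho,\nu).
\]
\end{defi}

Note that $h_1=h$, and that $h\le h_J$ if $\nu\ge m$. The constants of \cite{HHW17} belong to one particular gauge, the combinatorial distance together with the weighted degree. Throughout, $c$ and $C$ denote positive universal constants, and $K_r$ is the complete graph on $r$ vertices. Our main result on graphs is the following.

\begin{thm}\label{thm:graph}
Let $G$ be a network with no $K_r$ minor, and let $1\le k<\#\operatorname{supp}m$. Then there is a gauge $(\rho,\nu)$ with $\nu\ge m$ such that
\[
\lambda_k\le C\log r\cdot h_k(\rho,\nu)^2 .
\]
For the first eigenvalue,
\begin{equation}\label{twosided}
\tfrac12 J(G)\le\lambda_1\le C\log r\cdot J(G).
\end{equation}
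\end{thm}

One can take $r=5$ for planar graphs and $r=\#V+1$ for all graphs. To see where the logarithm comes from, define
\[
\lambda^{(1)}=\inf_{n\ge1}\ \inf_{F:V\to\R^n}\
\frac{\sum_{\{x,y\}\in E}\mu_{xy}\|F(x)-F(y)\|_1^2}{\inf_{a\in\R^n}\int\|F-a\|_1^2\,dm}.
\]
With the Euclidean norm in place of the $\ell^1$ norm this would be $\lambda_1$. The next theorem shows that $\lambda^{(1)}$ is the quantity which the method of Cheeger and Jammes computes.

\begin{thm}\label{thm:l1}
For every network $G$,
\[
\tfrac12J(G)\le\lambda^{(1)}\le 486\,J(G).
\]
\end{thm}

It follows that \eqref{twosided} is optimal on each individual graph.

\begin{coro}\label{cor:had}
Let $(V,E)$ be a connected graph whose largest complete minor is $K_t$, $t\ge2$. Then
\[
c\log t\le\sup_{\mu,m}\frac{\lambda_1}{J(G)}\le C\log t.
\]
\end{coro}

We turn to surfaces, which are always compact, connected, orientable and smooth up to the boundary. We write $\lambda_k(g)$ for the Laplace eigenvalues, with the Neumann condition if $\partial M\neq\emptyset$. For a relatively open set $U\subset M$ put
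\[
\eta(U)=\inf_f\frac{\int_M|\nabla f|}{\int_Mf},\qquad
\eta_J(U)=\inf_f\frac{\int_M|\nabla f|}{\int_{\partial M}f},
\]
where $f\ge0$ is Lipschitz and vanishes outside $U$. By the co-area formula these are the two isoperimetric constants of the subdomains of $U$. The higher order Cheeger constant and the Cheeger--Steklov constant of \cite{HM20} are
\[
h_k(g)=\inf\max_i\eta(U_i),\qquad \iota_k(g)=\inf\max_i\eta(U_i)\eta_J(U_i),
\]
with infima over disjoint open sets $U_0,\dots,U_k$. Call a smooth metric $g'$ \emph{admissible} if it is conformal to $g$ and equals $g$ on $\partial M$. All admissible metrics have the same DtN operator.

\begin{thm}\label{thm:surface}
Let $(M,g)$ be a surface of genus $\gamma$, and let $k\ge1$.
\begin{enumerate}
\item There is a smooth metric $g'\ge g$, conformal to $g$, such that
\[
\lambda_k(g)\le C\log(\gamma+2)\,h_k(g')^2.
\]
\item If $\partial M\ne\emptyset$, there is an admissible metric $g'$ such that
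\[
\sigma_k\le C\log(\gamma+2)\,\iota_k(g').
\]
Moreover, the supremum $J(M)$ of $h(g')h_J(g')$ over all admissible metrics satisfies
\[
\tfrac14J(M)\le\sigma_1\le C\log(\gamma+2)\,J(M).
\]
\item In every genus $\gamma$ there is a surface with $\sigma_1\ge c\log(\gamma+2)J(M)$.
\end{enumerate}
\end{thm}

Thus on a planar domain with any number of holes, Jammes' estimate is sharp up to a universal factor after a conformal change.

\begin{rem}
The gauge and the metric $g'$ depend on $k$, but the constants do not. For $k\ge2$ the estimates in the other direction are the higher order Cheeger inequalities \cite{LOT14,Mic15,HM20,Li26}, whose constants depend on $k$. For example, $\sigma_k\ge ck^{-6}\iota_k(g')$ for every admissible $g'$ by \cite{HM20}. We neither use nor improve them.
\end{rem}

The proof has three steps. We first use the resolvent to define a family of \emph{small} sets, so that among any $k+1$ disjoint sets one is small. We then look for a metric in which every small set has perimeter at least its volume plus a multiple of its $m$-measure. This is a convex condition on the metric, and its dual is a Poincar\'e inequality for $\ell^1$-valued maps. Finally we prove that inequality by approximating a H\"older map into Euclidean space by a Lipschitz one.

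Several of the ideas have earlier sources. The functional ``perimeter minus volume'' with a free weight goes back to Bossel \cite{Bos86}. The power maps in Section 4 follow Matou\v sek \cite{Mat97}. The approximation step is a relative of the theorem of Arora, Rao and Vazirani \cite{ARV09} and of its bounded genus version by Lee and Sidiropoulos \cite{LS10}; see \cite{Nao14} for the connection with vector-valued spectral gaps. The excluded minor enters only through the sparse covers of Conroy and Filtser \cite{CF25}.

Section 2 contains the approximation and duality lemmas. In Section 3 we study small sets, on graphs and surfaces at once. Theorems \ref{thm:graph} and \ref{thm:l1} and Corollary \ref{cor:had} are proved in Section 4, and Theorem \ref{thm:surface} in Section 5.

\section{Preliminaries}

In this section and the next, $X$ denotes one of the following.
\begin{itemize}
\item The vertex set of a network with no $K_r$ minor. Then $(Y,\mu)$ is the set of edges with their weights. For a function $f$ on $X$ and an edge $\{x,y\}$ we put $|\nabla f|=|f(x)-f(y)|$ and $\bar f=f(x)+f(y)$.
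\item A surface of genus $\gamma$. Then $r=4\gamma+5$, $Y=X$, both $m$ and $\mu$ are the area, $|\nabla f|$ has its usual meaning, and $\bar f=f$.
\end{itemize}
In both cases $\En(f)=\int_Y|\nabla f|^2d\mu$. On a surface, a \emph{positive} function means a smooth and strictly positive one. For $F=(f_1,\dots,f_n)$ we write
\[
u_F=\sum_j|f_j|,\qquad\Gamma_F=\sum_j|\nabla f_j|,\qquad
I(F)=\int_Y\frac{\Gamma_F^2}{\bar u_F}\,d\mu .
\]
Edges on which $\bar u_F=0$ contribute nothing to $I(F)$. A \emph{length metric} on $X$ is the path metric of some positive edge lengths, or the distance of some smooth Riemannian metric.

\begin{lemma}\label{lem:cover}
Let $D$ be a length metric on $X$ and let $\Delta>0$. There is a finite cover of $X$ by sets of diameter at most $\Delta$ such that each point lies in at most $Cr^4$ of the sets, and each ball of radius $\Delta/20$ is contained in one of them.
\end{lemma}

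\begin{proof}
The sparse cover theorem of \cite{CF25} states that, for all $\Delta,\varepsilon>0$, a $K_r$-minor-free graph with edge lengths has such a cover with multiplicity $O(r^4/\varepsilon^2)$ and with balls of radius $\Delta/(8+\varepsilon)$. Diameters are measured in the whole graph. We take $\varepsilon=1$.

On a surface, let $\delta=\Delta/1000$ and choose a finite $\delta$-dense set $N$ in the interior. Join each pair of its points by an arc whose length exceeds their distance by at most $\delta$. Put the arcs in general position and make the crossings vertices. This gives a graph embedded in $X$, whose path metric $D'$ satisfies $D\le D'\le D+\delta$ on $N$. It has no $K_r$ minor, since the genus of $K_r$ is at least $(r-3)(r-4)/12>\gamma$. Cover the graph at scale $\Delta/2$, so that each ball of radius $\Delta/18$ is contained in one set. Pull this cover back by a nearest point map $X\to N$. The multiplicity does not increase, the diameters are at most $\Delta/2+2\delta$, and the last property holds because $\Delta/20+3\delta<\Delta/18$.
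\end{proof}

\begin{lemma}\label{lem:approx}
Let $D$ be a length metric on $X$, and let $\Psi:X\to\R^n$ satisfy $|\Psi(x)-\Psi(y)|^2\le D(x,y)$, where $|\cdot|$ is the Euclidean norm. Then there is a map $\Phi:X\to\R^n$ such that
\[
|\Phi(x)-\Psi(x)|\le\tfrac1{50},\qquad|\Phi(x)-\Phi(y)|\le C\sqrt{\log r}\;D(x,y).
\]
\end{lemma}

\begin{proof}
Let $\Delta=50^{-2}$ and $R=\Delta/20$. Take the cover $\{S_i\}$ of Lemma \ref{lem:cover}, choose $z_i\in S_i$, and put $v_i=\Psi(z_i)$. For $0\le t<R$ let
\[
N_t(x)=\{i: D(x,X\setminus S_i)>t\}.
\]
This set is nonempty, and it consists of at most $Cr^4$ indices $i$, each with $x\in S_i$. Let $\xi$ be a standard Gaussian vector in $\R^n$, and define
\[
Z_t(x)=\max_{i\in N_t(x)}\langle\xi,v_i\rangle,\qquad
Z(x)=\frac1R\int_0^RZ_t(x)\,dt,\qquad\Phi(x)=\Ex[Z(x)\,\xi].
\]
Gaussian integration by parts gives $\Ex[Z_t(x)\xi]=\Ex[\nabla_\xi Z_t(x)]$. This is a convex combination of the $v_i$, $i\in N_t(x)$, namely the Steiner point of their convex hull. Each of these $v_i$ is within $\sqrt\Delta$ of $\Psi(x)$, so the first estimate follows.

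Now let $\delta=D(x,y)$, and let $W$ be the maximum of $\langle\xi,v_i-v_j\rangle$ over $i,j\in N_0(x)\cup N_0(y)$. If $\delta<R$, then $N_{t+\delta}(x)\subset N_t(y)$, so $Z_{t+\delta}(x)\le Z_t(y)$ for $0\le t<R-\delta$. Hence
\[
Z(x)-Z(y)\le\frac1R\Big(\int_0^\delta Z_t(x)\,dt-\int_{R-\delta}^RZ_t(y)\,dt\Big)\le\frac\delta R\,W.
\]
Also $Z(x)-Z(y)\le W$ for every $\delta$. By symmetry, $|Z(x)-Z(y)|\le\min(1,\delta/R)W$. The variable $W\ge0$ is a maximum of at most $Cr^8$ centered Gaussian variables of variance at most $2\Delta+\delta$. So $\Ex W^2\le C(2\Delta+\delta)\log r$. By Bessel's inequality,
\[
|\Phi(x)-\Phi(y)|^2\le\Ex|Z(x)-Z(y)|^2\le C\min(1,\delta/R)^2(2\Delta+\delta)\log r\le C\delta^2\log r.\qedhere
\]
\end{proof}

Let $\mathcal P\subset L^2(Y,\mu)$ be the following closed convex cone. On a graph it consists of the restrictions to the edges of the pseudometrics on $V$. On a surface it consists of all nonnegative functions.

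\begin{lemma}\label{lem:dual}
Let $\mathcal T$ be a set of pairs $(f,b)$, where $b\in\R$ and $f$ is a nonnegative function on $X$, positive if $X$ is a surface. Assume that some finite sum of the functions $\bar f$ has no zero on $Y$. Assume also that
\begin{equation}\label{dualhyp}
\sum_ja_jb_j\le\tfrac16\,I(a_1f_1,\dots,a_nf_n)
\end{equation}
for all $(f_1,b_1),\dots,(f_n,b_n)\in\mathcal T$ and all $a_j>0$. Then there is $\rho\in\mathcal P$ such that
\[
\int_Y\rho|\nabla f|\,d\mu\ge\int_Y\rho^2\bar f\,d\mu+b\qquad\text{for all }(f,b)\in\mathcal T.
\]
\end{lemma}

\begin{proof}
The functionals $q_{f,b}(\rho)=\int(\rho^2\bar f-\rho|\nabla f|)\,d\mu+b$ are convex and continuous on $L^2$. So the sets $\{\rho\in\mathcal P:q_{f,b}(\rho)\le\varepsilon\}$, $\varepsilon>0$, are weakly closed. By the first assumption, some finite intersection of them is bounded. By weak compactness it suffices to show that every finite intersection is nonempty.

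Suppose that no $\rho\in\mathcal P$ satisfies $q_j(\rho):=q_{f_j,b_j}(\rho)\le\varepsilon$ for $j=1,\dots,n$. Then the convex set
\[
\{t\in\R^n:\text{there is }\rho\in\mathcal P\text{ with }t_j\ge q_j(\rho)\text{ for all }j\}
\]
misses $(-\infty,\varepsilon)^n$. A separating hyperplane gives $a_j\ge0$ with $\sum a_j=1$ and $\sum a_jq_j\ge\varepsilon$ on $\mathcal P$. Discard the indices with $a_j=0$, and put $F=(a_jf_j)_j$, $u=u_F$, $\Gamma=\Gamma_F$. On a surface take $\rho=\Gamma/(2u)$. On a graph take
\[
\rho_{xy}=\frac{\|F(x)-F(y)\|_1}{2\big(u(x)+u(y)+\|F(x)-F(y)\|_1\big)},
\]
with $0/0=0$. This is a pseudometric. Indeed, it is a quarter of the Marczewski--Steinhaus distance $|S_x\triangle S_y|/|S_x\cup S_y|$ \cite{MS58} between the sets $S_x=\{(j,t):0<t<a_jf_j(x)\}$. In both cases $\Gamma/(4\bar u)\le\rho\le\Gamma/(2\bar u)$, so that $\rho\Gamma-\rho^2\bar u\ge\frac3{16}\Gamma^2/\bar u$. By \eqref{dualhyp} we get $\sum a_jq_j(\rho)\le0$, a contradiction.
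\end{proof}

\section{The spectrum and small sets}

Fix $k\ge1$ and write $\lambda=\lambda_k>0$.

\begin{defi}
A Borel set $A\subset X$ is \emph{small} if
\begin{equation}\label{small}
\int_A\varphi^2dm\le\frac34\,Q(\varphi),\qquad Q(\varphi):=\int_X\varphi^2dm+\frac{\En(\varphi)}\lambda,
\end{equation}
for all $\varphi$ in $\R^V$, respectively in $H^1(X)$.
\end{defi}

The empty set is small, and $X$ is not.

\begin{prop}\label{prop:small}
Among any $k+1$ disjoint Borel sets, at least one is small.
\end{prop}

\begin{proof}
For $w\in L^2(m)$ let $Tw$ be the unique minimizer of $Q(\varphi)-2\int w\varphi\,dm$. Then $Q(Tw,\varphi)=\int w\varphi\,dm$ for all $\varphi$. As an operator on $L^2(m)$, $T$ is self-adjoint with eigenvalues $\lambda/(\lambda+\lambda_j)$. Thus $\|T\|\le1$, and $T$ has at most $k$ eigenvalues larger than $1/2$. Since $Q(|\varphi|)\le Q(\varphi)$, we have $Tw\ge0$ whenever $w\ge0$.

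Suppose that $A$ is not small. Choose $\varphi\ge0$ violating \eqref{small}, and put $w=\varphi1_A$. By the Cauchy--Schwarz inequality for $Q$,
\[
\|w\|^4=Q(Tw,\varphi)^2\le\langle Tw,w\rangle\,Q(\varphi),
\]
and therefore $\langle Tw,w\rangle>\frac34\|w\|^2$.

So $k+1$ disjoint sets which are not small would give orthonormal functions $w_0,\dots,w_k\ge0$ such that $T_{ij}=\langle Tw_i,w_j\rangle$ satisfies $T_{ij}\ge0$ and $T_{ii}>3/4$. For every nonzero $a\in\R^{k+1}$,
\[
\sum_{i,j}T_{ij}a_ia_j\ge2\sum_iT_{ii}a_i^2-\sum_{i,j}T_{ij}|a_i||a_j|>\frac32|a|^2-|a|^2=\frac12|a|^2.
\]
Then $T$ has $k+1$ eigenvalues larger than $1/2$, a contradiction.
\end{proof}

The next proposition is the $\ell^1$-valued Poincar\'e inequality mentioned in the introduction.

\begin{prop}\label{prop:key}
Let $f_1,\dots,f_n$ be positive functions, $F=(f_1,\dots,f_n)$, and let $A_1,\dots,A_n$ be small sets. Then
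\[
\lambda\sum_j\Big(\int_Xf_j\,dm-50\int_{X\setminus A_j}f_j\,dm\Big)\le C\log r\cdot I(F).
\]
\end{prop}

\begin{proof}
Write $u=u_F$ and $\Gamma=\Gamma_F$. Both sides are homogeneous of degree one, so we may assume that $\int u\,dm=1$. We may also assume that
\begin{equation}\label{leak}
\sum_j\int_{A_j}f_j\,dm\ge\frac{49}{50},
\end{equation}
since otherwise the left side is negative. It remains to prove $\lambda\le C\log r\cdot I(F)$.

Let $\Theta=F/u$ and $\varepsilon>0$. On a graph, give the edges the lengths $\Gamma_\Theta+\varepsilon$. On a surface, multiply the length element by a positive function between $\Gamma_\Theta$ and $\Gamma_\Theta+\varepsilon$. Let $D$ be the resulting length metric. The map $\Psi=(\sqrt{\Theta_j})_j$ satisfies $|\Psi|=1$ and
\[
|\Psi(x)-\Psi(y)|^2\le\|\Theta(x)-\Theta(y)\|_1\le D(x,y).
\]
Let $\Phi$ be given by Lemma \ref{lem:approx}, with Lipschitz constant at most $K=C\sqrt{\log r}$. We use the test functions $\varphi_j=\sqrt u\,\Phi_j$.

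The map $\varphi=(\varphi_j)_j$ is within $1/50$ of the unit vector $(\sqrt{f_j})_j$ in $L^2(m;\R^n)$. Together with \eqref{leak} this gives
\[
\sum_j\int_X\varphi_j^2\,dm\le(1.02)^2,\qquad
\sum_j\int_{A_j}\varphi_j^2\,dm\ge(\sqrt{0.98}-0.02)^2\ge(0.96)^2.
\]
Apply \eqref{small} to $A_j$ and $\varphi_j$ and sum over $j$. We obtain
\begin{equation}\label{lowerenergy}
\sum_j\En(\varphi_j)\ge\Big(\frac43(0.96)^2-(1.02)^2\Big)\lambda\ge\frac\lambda6.
\end{equation}

We now bound this energy from above. Consider an edge $\{x,y\}$ with $u(x)\ge u(y)$. On this edge $u(x)-u(y)\le\Gamma$ and $\Gamma_\Theta\le2\Gamma/u(x)$. As $|\Phi|\le2$,
\begin{align*}
|\varphi(x)-\varphi(y)|&\le2\big(\sqrt{u(x)}-\sqrt{u(y)}\big)+K\sqrt{u(y)}\,(\Gamma_\Theta+\varepsilon)\\
&\le(2+2K)\frac\Gamma{\sqrt{u(x)}}+K\varepsilon\sqrt{u(y)},
\end{align*}
and $u(x)\ge\bar u/2$. On a surface $|\nabla u|\le\Gamma$ and $\Gamma_\Theta\le2\Gamma/u$, so almost everywhere
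\[
\Big(\sum_j|\nabla\varphi_j|^2\Big)^{1/2}\le2|\nabla\sqrt u|+\sqrt{2u}\,K(\Gamma_\Theta+\varepsilon)
\le(1+3K)\frac\Gamma{\sqrt u}+K\varepsilon\sqrt{2u}.
\]
In both cases
\[
\sum_j\En(\varphi_j)\le C(1+K^2)I(F)+CK^2\varepsilon^2\int_Y\bar u\,d\mu.
\]
Combine this with \eqref{lowerenergy} and let $\varepsilon\to0$.
\end{proof}

\begin{coro}\label{cor:rho}
Let $\kappa=c\lambda_k/\log r$ with $c$ small enough. There is $\rho\in\mathcal P$ such that
\begin{equation}\label{rho}
\int_Y\rho|\nabla f|\,d\mu\ge\int_Y\rho^2\bar f\,d\mu+\kappa\int_Xf\,dm-50\kappa\int_{X\setminus A}f\,dm
\end{equation}
for every positive function $f$ and every small set $A$.
\end{coro}

\begin{proof}
Apply Lemma \ref{lem:dual} to all pairs $(f,b)$ with $f$ positive and $b=\kappa\int_Xf\,dm-50\kappa\int_{X\setminus A}f\,dm$ for some small set $A$. Its first assumption holds with $f=1$ and $A=\emptyset$. The second is Proposition \ref{prop:key}.
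\end{proof}

\section{Converse Cheeger estimate on graphs}

\begin{lemma}\label{lem:gauge}
Let $\mathcal A$ be a family of proper subsets of $V$. Suppose that $\rho\in\mathcal P$ and $\kappa>0$ satisfy
\begin{equation}\label{setineq}
\per_\rho(A)\ge\sum_{x\in A}\sum_{y\sim x}\mu_{xy}\rho_{xy}^2+\kappa\,m(A),\qquad A\in\mathcal A.
\end{equation}
Then there is a gauge $(\rho',\nu')$ with $\nu'\ge m$ and $\per_{\rho'}(A)\ge\sqrt{\kappa/2}\;\nu'(A)$ for all $A\in\mathcal A$.
\end{lemma}

\begin{proof}
Extend $\rho$ to a pseudometric on $V$. Define a metric by $\tau_{xy}=\rho_{xy}/2+\varepsilon$ for $x\ne y$, and put
\[
\nu(x)=\sum_{y\sim x}\mu_{xy}\tau_{xy}^2+\frac\kappa2\,m(x)>0.
\]
Let $A\in\mathcal A$ be nonempty. Since $\tau^2\le\rho^2/2+2\varepsilon^2$, \eqref{setineq} gives $\nu(A)\le\frac12\per_\rho(A)+4\varepsilon^2\mu(E)$. Since the graph is connected, $\per_\tau(A)\ge\frac12\per_\rho(A)+\varepsilon\min\mu_{xy}$. Hence $\per_\tau(A)\ge\nu(A)$ if $\varepsilon$ is small. Take $\rho'=\sqrt{2/\kappa}\,\tau$ and $\nu'=2\nu/\kappa$.
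\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:l1}]
For the first inequality we observe that the argument of \cite{Jam15,HHW17} applies to $\ell^1$-valued maps. Fix a gauge and $F:V\to\R^n$. After subtracting a constant vector, $0$ is a $\nu$-median of each coordinate of $F$. Put $u=u_F$ and $H=uF$. Then $u_H=u^2$ and $\Gamma_H\le\bar u\,\Gamma_F$. The positive and negative parts of each coordinate of $H$ are supported on sets of $\nu$-measure at most $\nu(V)/2$. Apply the co-area formula to each of them and sum. For $S=\int_Y\rho\,\bar u\,\Gamma_F\,d\mu$ we get
\[
S\ge h\int u^2d\nu,\qquad S\ge h_J\int u^2dm.
\]
Since $\rho$ is intrinsic for $\nu$,
\[
S^2\le\int_Y\rho^2\bar u^2d\mu\int_Y\Gamma_F^2\,d\mu\le2\int u^2d\nu\int_Y\Gamma_F^2\,d\mu.
\]
Thus $hh_J\int u^2dm\le2\int\Gamma_F^2\,d\mu$, and $J(G)\le2\lambda^{(1)}$. In particular $\lambda^{(1)}>0$.

For the second inequality let $\mathcal A=\{A:m(A)\le m(V)/2\}$. Let $F=(a_j1_{A_j})_j$ with $a_j>0$ and $A_j\in\mathcal A$. Put $u=u_F$ and $H=F/\sqrt u$, with $H=0$ where $u=0$. Consider an edge with $u(x)\ge u(y)$ and $u(x)>0$. On it,
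\[
\Gamma_H\le\frac{\Gamma_F}{\sqrt{u(x)}}+\frac{\sqrt{u(y)}\,(u(x)-u(y))}{\sqrt{u(x)}\,\big(\sqrt{u(x)}+\sqrt{u(y)}\big)}\le\frac{3\,\Gamma_F}{2\sqrt{u(x)}}.
\]
So $\int\Gamma_H^2\,d\mu\le\frac92I(F)$. Each coordinate of $H$ vanishes on at least half of the measure $m$. Hence, for every $z\in\R^n$,
\[
m(V)\|z\|_1\le2\int\|H-z\|_1\,dm,\qquad\text{and so}\qquad m(V)\|z\|_1^2\le4\int\|H-z\|_1^2\,dm.
\]
By Minkowski's inequality,
\[
\int u\,dm=\int\|H\|_1^2\,dm\le9\inf_z\int\|H-z\|_1^2\,dm\le\frac{81}{2\lambda^{(1)}}I(F).
\]
This is \eqref{dualhyp} for the pairs $(1_A,\kappa\,m(A))$, $A\in\mathcal A$, with $\kappa=\lambda^{(1)}/243$. All singletons but at most one belong to $\mathcal A$, so the first assumption of Lemma \ref{lem:dual} holds too. That lemma gives \eqref{setineq}. Take the gauge of Lemma \ref{lem:gauge}. Of two disjoint sets one lies in $\mathcal A$, so $h_J\ge h=h_1\ge\sqrt{\kappa/2}$. Therefore $J(G)\ge\lambda^{(1)}/486$.
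\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Take $\rho$ and $\kappa=c\lambda_k/\log r$ from Corollary \ref{cor:rho}. For a small set $A$, put $f=1_A+\varepsilon$ in \eqref{rho} and let $\varepsilon\to0$. This gives \eqref{setineq} for the family of small sets. By Lemma \ref{lem:gauge} and Proposition \ref{prop:small}, there is a gauge with $\nu\ge m$ and $h_k^2\ge\kappa/2$.

For $k=1$ this gauge satisfies $hh_J\ge h_1^2$, which proves the upper bound in \eqref{twosided}. The lower bound follows from Theorem \ref{thm:l1}, because $\lambda^{(1)}\le\lambda_1$.
\end{proof}

The upper bound in Corollary \ref{cor:had} is \eqref{twosided} with $r=t+1$. The lower bound is given by the next example.

\begin{example}\label{ex:cube}
Let the connected graph $(V,E)$ have a $K_t$ minor, and put $n=\lfloor\log_2t\rfloor$. Partition $V$ into connected, pairwise adjacent sets $B_a$, $a\in\{0,1\}^n$. For each edge $\{a,b\}$ of the cube $\{0,1\}^n$, give weight $1$ to one edge between $B_a$ and $B_b$. Give weight $1/\varepsilon$ to the edges inside the sets $B_a$, and weight $\varepsilon$ to all other edges. Let $m$ put unit mass on one vertex of each $B_a$.

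A function of energy $1$ oscillates by $O(\sqrt\varepsilon)$ on each $B_a$, and the combinatorial Laplacian of the cube has spectral gap $2$. Hence $\lambda_1\ge2-o(1)$ as $\varepsilon\to0$. Now let $F=a$ on $B_a$. Then $\int\Gamma_F^2\,d\mu=n2^{n-1}+O(\varepsilon)$. Pairing antipodal points of the cube gives
\begin{equation}\label{antipodal}
\sum_{a\in\{0,1\}^n}\|a-z\|_1^2\ge2^n\,\frac{n^2}4,\qquad z\in\R^n.
\end{equation}
So $J(G)\le2\lambda^{(1)}\le4/n+O(\varepsilon)$, and $\lambda_1/J(G)\ge n/2-o(1)$.

The same ratio occurs for the DtN operator as normalized in \cite{HHW17}. Add to each $B_a$ a pendant edge of weight $1/\varepsilon$, and take the new vertices as the boundary. The computation is unchanged, since $\lambda_1/J(G)$ is invariant under scaling of $m$.
\end{example}

\section{Converse Cheeger estimate on surfaces}

Put $L=\log(\gamma+2)$. Unless stated otherwise, gradients and integrals refer to $g$. In the metric $\rho^2g$ the integrals $\int|\nabla f|$ and $\int f$ become $\int\rho|\nabla f|$ and $\int\rho^2f$, while the energy does not change.

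\begin{lemma}\label{lem:h1}
For every metric $g$ we have $h(g)\ge h_1(g)$.
\end{lemma}

\begin{proof}
We may assume that $b=h_1(g)>0$. For a Lipschitz function $f$ let $a=\inf\{t:\eta(\{f>t\})\ge b\}$, which is finite. If $t>a$, then $\eta(\{f>t\})\ge b$. If $t'<a$, then $\eta(\{f>t'\})<b$, and so $\eta(\{f<t'\})\ge b$. Apply these bounds to $(f-t)_+$ and $(t'-f)_+$, and let $t,t'\to a$. We get $\int|\nabla f|\ge b\int|f-a|$. The claim follows by approximating indicator functions.
\end{proof}

\begin{prop}\label{prop:smooth}
There is a smooth function $\rho>0$ on $M$ such that $\rho^2\ge c\lambda_k(g)/L$ and $h_k(\rho^2g)\ge1$.
\end{prop}

\begin{proof}
Replacing $g$ by a metric between $g/2$ and $2g$ changes $\lambda_k(g)$ and $h_k(\rho^2g)$ by bounded factors, and these can be absorbed by rescaling $\rho$. So we may assume that $g$ is a product near $\partial M$. Then the double of $M$ is a smooth closed surface, and the Neumann heat semigroup $P_t$ is its heat semigroup acting on even functions.

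We need two facts about $P_t$ and Lipschitz functions $f$. First, $|\nabla P_tf|\le e^{Kt}P_t|\nabla f|$, where $-K$ is a lower bound for the curvature \cite[Chapter 3]{BGL14}. Second,
\[
\|P_tf-f\|_{L^1}\le\epsilon_t\int|\nabla f|,\qquad\epsilon_t\to0\text{ as }t\to0,
\]
with $\epsilon_t$ independent of $f$. This holds because the functions of mean zero with $\int|\nabla f|\le1$ form a precompact subset of $L^1$, on which the contractions $P_t$ converge uniformly to the identity.

Let $\rho_0\in L^2$ and $\kappa\ge c\lambda_k(g)/L$ be given by Corollary \ref{cor:rho}. Fix $t>0$ with $e^{Kt}\le2$ and $50\kappa\epsilon_t\le2\sqrt\kappa$. Let $f\ge0$ be a nonzero Lipschitz function which vanishes outside a small set $A$. Then $P_tf$ is smooth and positive, and $\int_{M\setminus A}P_tf\le\epsilon_t\int|\nabla f|$. Apply \eqref{rho} to $P_tf$. Since $P_t$ is symmetric and $P_t(\rho_0^2)\ge(P_t\rho_0)^2$, we find
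\[
2\int(P_t\rho_0+\sqrt\kappa)|\nabla f|\ge\int\big((P_t\rho_0)^2+\kappa\big)f\ge\frac12\int(P_t\rho_0+\sqrt\kappa)^2f.
\]
So the smooth function $\rho=(P_t\rho_0+\sqrt\kappa)/4$ satisfies $\rho^2\ge\kappa/16$ and $\int\rho|\nabla f|\ge\int\rho^2f$. Thus $\eta(U)\ge1$ in the metric $\rho^2g$ for every small open set $U$. Proposition \ref{prop:small} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}, parts (1) and (2)]
For (1), take $\rho$ from Proposition \ref{prop:smooth} and $g'=(\rho/\min\rho)^2g$. Then $g'\ge g$ and $h_k(g')\ge\min\rho$.

For (2) we concentrate the area near the boundary, as in \cite{HM20}. Let $N_\varepsilon$ be the $\varepsilon$-neighborhood of $\partial M$. Take $\varepsilon$ so small that on $N_{2\varepsilon}$ the area density in Fermi coordinates lies in $[1/2,2]$. Choose a smooth $q>0$ with $q\ge1/\varepsilon$ on $N_\varepsilon$ and $q\le\varepsilon+\varepsilon^{-1}1_{N_{2\varepsilon}}$ on $M$. Integration along the normals gives
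\[
\frac1\varepsilon\int_{N_{2\varepsilon}}\varphi^2\le8\int_{\partial M}\varphi^2+16\varepsilon\,\En(\varphi).
\]
Moreover $\int_M\varphi^2\le C_M(\int_{\partial M}\varphi^2+\En(\varphi))$, where $C_M$ depends only on $(M,g)$. So for small $\varepsilon$,
\[
\int_Mq\varphi^2\le9\int_{\partial M}\varphi^2+\frac{\En(\varphi)}{\sigma_k},\qquad\varphi\in H^1(M).
\]
On a subspace of codimension $k$ we have $\int_{\partial M}\varphi^2\le\En(\varphi)/\sigma_k$. Hence $\lambda_k(qg)\ge\sigma_k/10$.

Apply Proposition \ref{prop:smooth} to $qg$. We get a smooth $\rho>0$ such that
\[
h_k(\rho^2g)\ge1,\qquad\rho^2\ge\kappa q,\qquad\kappa=c\sigma_k/L.
\]
As $\kappa$ does not depend on $\varepsilon$, we may assume that $\kappa\varepsilon\le1$. Then $\rho^2\ge\kappa/\varepsilon$ and $\rho\ge\kappa$ on $N_\varepsilon$. Integrating along the normals again, we have for every Lipschitz $f\ge0$
\begin{equation}\label{trace}
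\kappa\int_{\partial M}f\le\frac{2\kappa}\varepsilon\int_{N_\varepsilon}f+2\kappa\int_{N_\varepsilon}|\nabla f|\le2\int\rho^2f+2\int\rho|\nabla f|.
\end{equation}

It remains to adjust the boundary values of $\rho$. Let $R=\max\rho$. For small $\delta$ we have $\int_{N_\delta}f\le C_M\delta\int(f+|\nabla f|)$. So we can fix $\delta>0$ such that
\[
R^2\int_{N_\delta}f\le\int\rho^2f+\int\rho|\nabla f|\qquad\text{for all Lipschitz }f\ge0.
\]
Choose a smooth $\tilde\rho$ with $\rho\le\tilde\rho\le R$, equal to $\rho$ outside $N_\delta$ and to $R$ on $\partial M$. If $\int\rho^2f\le\int\rho|\nabla f|$, then $\int\tilde\rho^2f\le3\int\tilde\rho|\nabla f|$. Therefore the admissible metric $g'=(\tilde\rho/R)^2g$ satisfies
\[
h_k(g')\ge R/3.
\]
Inequality \eqref{trace} remains true for $\tilde\rho$. In terms of $g'$ it reads
\begin{equation}\label{trace2}
\kappa\int_{\partial M}f\le2R^2\int_Mf\,dA_{g'}+2R\int_M|\nabla f|_{g'}\,dA_{g'}.
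\end{equation}
So in the metric $g'$, every open set with $\eta(U)\ge R/3$ has $\eta_J(U)\ge\kappa/(8R)$. It follows that $\iota_k(g')\ge\kappa/24$.

For $k=1$, Lemma \ref{lem:h1} gives $h(g')\ge R/3$. In \eqref{trace2}, let $f$ approximate the indicator function of a domain of at most half the $g'$-area. This gives $h_J(g')\ge\kappa/(8R)$, and so $J(M)\ge\kappa/24$. The bound $J(M)\le4\sigma_1$ is \eqref{jammes}.
\end{proof}

We end with the example which proves part (3) of Theorem \ref{thm:surface}. For $\gamma<4$ that statement follows from \eqref{jammes}, so we assume $\gamma\ge4$.

\begin{example}
We first note that every Lipschitz map $F:M\to\R^n$ satisfies
\begin{equation}\label{l1surface}
J(M)\,\inf_{z\in\R^n}\int_{\partial M}\|F-z\|_1^2\le4\int_M\Gamma_F^2.
\end{equation}
Indeed, both integrals are the same for all admissible metrics. Work in one of them, subtract from each coordinate of $F$ a median for the area, and put $u=u_F$. Then $\Gamma_{uF}\le2u\Gamma_F$. As in the proof of Theorem \ref{thm:l1}, the co-area formula shows that $2\int u\Gamma_F$ is at least $h\int_Mu^2$ and at least $h_J\int_{\partial M}u^2$. Multiplying these bounds and using the Cauchy--Schwarz inequality gives \eqref{l1surface}.

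Let $n=\lfloor\log_4\gamma\rfloor$. For each $a\in\{0,1\}^n$ take a sphere $S_a$ with $n+1$ holes, each having a flat cylindrical collar of circumference $1$. For each edge $\{a,b\}$ of the cube, join $S_a$ to $S_b$ by a flat cylinder $S_{ab}$ of circumference $1$ and length $T$, respecting orientations. One hole of each $S_a$ stays open. The genus is $n2^{n-1}-2^n+1\le\gamma$, and we make it equal to $\gamma$ by adding handles to one $S_a$. Call the result $M$.

Let $F=a$ on $S_a$, and let $F$ be affine along the cylinders. Then $\int\Gamma_F^2=n2^{n-1}/T$. By \eqref{antipodal} and \eqref{l1surface},
\[
J(M)\le\frac8{nT}.
\]

Now let $f\in H^1(M)$. Write $f_a$ for its mean over $S_a$, and $\En_a$, $\En_{ab}$ for its energies on the pieces. There is a constant $K$, independent of $T$, such that $\int_{\partial S_a}(f-f_a)^2\le K\En_a$. The means of $f$ over the two ends of $S_{ab}$ differ by at most $\sqrt{T\En_{ab}}$. Hence
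\[
(f_a-f_b)^2\le3(T\En_{ab}+K\En_a+K\En_b).
\]
Let $z$ be the average of the numbers $f_a$, and take $T\ge2nK$. The spectral gap of the cube gives $\sum_a(f_a-z)^2\le\frac32T\En(f)$. Therefore
\[
\int_{\partial M}(f-z)^2\le2K\En(f)+3T\En(f)\le4T\En(f).
\]
We conclude that $\sigma_1\ge\frac1{4T}\ge\frac n{32}J(M)$.
\end{example}

\end{document}
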